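\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\newcommand{\cs}{\cdot_\sigma}
\newcommand{\ov}{\overline}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}

\begin{document}
\title{Computing the lazy cohomology of a Radford biproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuadra and Panaite constructed a morphism $H^2_L(B)\to H^2_L(B\times H)$ between
second lazy cohomology groups and asked when it is bijective. We place it in an
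exact sequence valid for every Radford biproduct. In characteristic zero, for $B$
connected and $H$ semisimple, we prove that $H^2_L(B\times H)$ is the direct product
of $H^2_L(B)$ and a relative lazy cohomology group of $H$. For Nichols algebras we
compute the first factor by a Hopf-type formula.
\end{abstract}

\section*{Introduction}

The 2-cocycles $\sigma$ on a Hopf algebra $A$ for which
\[
\sigma(a_1,a'_1)a_2a'_2=a_1a'_1\sigma(a_2,a'_2),\qquad \forall\;a,a'\in A,
\]
are the {\it lazy} ones. They give rise to a group $H^2_L(A)$, introduced by
Schauenburg and studied systematically in \cite{bc}, which plays for $A$ the role of the
Schur multiplier. Suppose that $A=B\times H$ is a Radford biproduct, so that $B$ is a
Hopf algebra in the Yetter-Drinfeld category $\YD$. Cuadra and Panaite
\cite[Theorem 4.4]{cp} showed that lazy 2-cocycles on $B$ extend to $A$ and obtained a
group morphism
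\[
j:H^2_L(B)\longrightarrow H^2_L(B\times H).
\]
Their theorem gives no information on its kernel or image. In \cite[Example 4.6]{cp} they
noted that $j$ is bijective for the Taft algebras and for $E(n)$, and asked for
conditions ensuring this.

As far as we know, apart from the Schur-Yamazaki formula for tensor products \cite{bc},
the available results concern particular families. Monomial Hopf algebras and a class of
cotriangular Hopf algebras are treated in \cite{bc}, modified supergroup algebras in
\cite{car}, and bosonizations of quantum linear spaces of symmetric type in
\cite[Section 3]{bn}. See also \cite{lp} for duals of Drinfeld doubles of groups and
\cite{nw} for recent work on central extensions of Taft algebras. The purpose of this paper
is to treat biproducts in general.

The paper is arranged as follows. Section \ref{s1} fixes the notation. In Section \ref{s2} we
identify $H^2_L(B)$ with a relative group $H^2_L(A,H)$. The same relative construction,
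applied to the subalgebra $K\subseteq H$ generated by the coefficients of the comodule $B$,
allows us to enlarge $j$ to a morphism
\[
\Psi:H^2_L(B)\times H^2_L(H,K)\longrightarrow H^2_L(B\times H).
\]
In Section \ref{s3} we place $j$ in a six-term exact sequence, with no hypothesis on $B$ or
$H$. This gives a necessary and sufficient condition for bijectivity, and shows that $j$
need not be injective. In Section \ref{s4} we prove that, over an algebraically closed field,
$j$ has finite kernel and cokernel whenever $B$ is finite dimensional and $H$ is semisimple
and involutory.

Section \ref{s5} contains our main result, Theorem \ref{main}. In characteristic zero it says
in particular that {\it $\Psi$ is an isomorphism for every connected $B$ and every
semisimple $H$}. In this case $j$ is bijective if and only if $H^2_L(H,K)$ is trivial. The
theorem also covers positive characteristic, and it describes the missing part of
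$H^2_L(A)$ for large classes of non-semisimple $H$. In Section \ref{s6} we compute
$H^2_L(B)$ by linear equations when $B$ is a Nichols or pre-Nichols algebra. It follows that
\[
H^2_L(U)\cong H^2(G/G_0,k^\times)\times k^d
\]
for {\it every} finite dimensional pointed Hopf algebra $U$ with abelian group of grouplikes
$G$ over an algebraically closed field of characteristic zero. Here $G_0$ and $d$ are read off
from the infinitesimal braiding.

The product formula becomes false if connectedness or semisimplicity is simply dropped
(Examples \ref{noninj} and \ref{nonsurj}). In that generality we obtain exact sequences, but
we do not determine the images of their last maps. We evaluate the number $d$ in closed form
only for quantum linear spaces.

Several of our tools have known counterparts. Without laziness, the correspondence between
cocycles on $B$ and $H$-bilinear cocycles on $A$ appears in \cite{abm} and \cite{hw}.
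Integrals are used to produce $H$-bilinear sections in \cite{ams} and \cite{aagmv}; the new
point here is that the averaging can be done without losing laziness. The tangent space
argument of Section \ref{s4} is a relative form of Ocneanu rigidity \cite{eno}. Passing to
logarithms of lazy cocycles is in the spirit of \cite{eg}. The models from group theory are
Tahara's sequence for semidirect products \cite{tah} and Hopf's formula for the Schur
multiplier.

\section{Preliminaries}\label{s1}

The ground field $k$ is arbitrary unless we say otherwise. The dual $C^*$ of a coalgebra is an
algebra under convolution $*$, and restriction to a subcoalgebra is an algebra map. A
functional is called {\it trivial} on a subcoalgebra if it agrees there with $\ep$.

Let $U$ be a Hopf algebra with multiplication $m$. We call $\gamma\in U^*$ {\it lazy} if
$\gamma*id=id*\gamma$, that is, if $\gamma$ is central in $U^*$. We call
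$\sigma\in(U\ot U)^*$ {\it lazy} if $\sigma*m=m*\sigma$, that is, if $\sigma$ commutes with all
$f\circ m$, $f\in U^*$. These terms will also be applied to non-invertible maps. The group of
invertible lazy $\gamma$ with $\gamma(1)=1$ is $Reg^1_L(U)$. The group $Z^2_L(U)$ consists of the
invertible lazy $\sigma$ with $\sigma(1,-)=\sigma(-,1)=\ep$ and
\begin{equation}\label{coc}
(\sigma\ot\ep)*(\sigma\circ(m\ot id))=(\ep\ot\sigma)*(\sigma\circ(id\ot m)).
\end{equation}
By \cite[Section 1]{bc}, $D^1(\gamma)=(\gamma\ot\gamma)*(\gamma^{-1}\circ m)$ defines a morphism
$Reg^1_L(U)\to Z^2_L(U)$ with central image $B^2_L(U)$. Its kernel $H^1_L(U)$ is the group of lazy
characters, and its cokernel is $H^2_L(U)$.

The linearization of (\ref{coc}) is the {\it Hochschild identity}
\begin{equation}\label{hoch}
\xi(x,y)\ep(z)+\xi(xy,z)=\ep(x)\xi(y,z)+\xi(x,yz).
\end{equation}
Its solutions with $\xi(1,-)=\xi(-,1)=0$ will be called {\it Hochschild cocycles}. The
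linearization of $D^1$ is $\delta f=f\ot\ep+\ep\ot f-f\circ m$.

For $\sigma\in Z^2_L(U)$, the product $x\cs y=\sigma(x_1,y_1)x_2y_2$ defines an associative algebra
$U(\sigma)$, and
\begin{equation}\label{bicom}
\ep(x\cs y)=\sigma(x,y),\qquad
\Delta(x\cs y)=x_1\cs y_1\ot x_2y_2=x_1y_1\ot x_2\cs y_2 .
\end{equation}
By associativity, the sets
\begin{equation}\label{subalg}
\{x\mid x\cs y=xy\ \ \forall y\in U\},\qquad \{x\mid y\cs x=yx\ \ \forall y\in U\}
\end{equation}
are subalgebras of $U$. If $\gamma\in Reg^1_L(U)$, then $x\mapsto\gamma(x_1)x_2$ is an algebra
isomorphism from $U(\sigma)$ to $U(D^1(\gamma)^{-1}*\sigma)$.

From now on $H$ is a Hopf algebra with bijective antipode $S$, and $B$ is a Hopf algebra in $\YD$.
We write $h\cdot b$ for the action, $b_{(-1)}\ot b_{(0)}$ for the coaction, and $b^1\ot b^2$ for the
comultiplication of $B$. Thus
\begin{equation}\label{yd}
h_1b_{(-1)}\ot h_2\cdot b_{(0)}=(h_1\cdot b)_{(-1)}h_2\ot(h_1\cdot b)_{(0)} .
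\end{equation}
The biproduct $A=B\times H$ contains $B$ as a subalgebra and $H$ as a Hopf subalgebra.
Multiplication identifies both $B\ot H$ and $H\ot B$ with $A$, and
\[
hb=(h_1\cdot b)h_2,\qquad \Delta(bh)=b^1b^2_{(-1)}h_1\ot b^2_{(0)}h_2 .
\]
The Hopf algebra map $\pi:A\to H$, $\pi(bh)=\ep(b)h$, has kernel $B^+H=HB^+$, where
$B^+=\ker\ep_B$. For $a=bh$ we have
\begin{equation}\label{pi}
a_1\ot\pi(a_2)=bh_1\ot h_2,\qquad \pi(a_1)\ot a_2=b_{(-1)}h_1\ot b_{(0)}h_2 .
\end{equation}

The lazy cohomology of $B$ is defined inside $\YD$, as in \cite[Section 4]{cp}. The elements of
$Reg^1_L(B)$ are the normalized invertible morphisms $\beta:B\to k$ with
$\beta(b^1)b^2=b^1\beta(b^2)$. The elements of $Z^2_L(B)$ are the normalized morphisms
$\theta:B\ot B\to k$ that are invertible for the convolution
$(\theta*\theta')(b,c)=\theta(b^1,b^2_{(-1)}\cdot c^1)\theta'(b^2_{(0)},c^2)$ and satisfy
\begin{gather}
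b\cdot_\theta c:=\theta(b^1,b^2_{(-1)}\cdot c^1)\,b^2_{(0)}c^2
=b^1(b^2_{(-1)}\cdot c^1)\,\theta(b^2_{(0)},c^2),\label{blazy}\\
\theta(b\cdot_\theta c,c')=\theta(b,c\cdot_\theta c').\label{bcoc}
\end{gather}
For linear maps $\beta:B\to k$ and $\theta:B\ot B\to k$, put
\[
\ov\beta(bh)=\beta(b)\ep(h),\qquad \ov\theta(bh,cl)=\theta(b,h\cdot c)\ep(l).
\]

\begin{theorem}[{\cite[Theorem 4.4]{cp}}]\label{CP}
These formulae define group morphisms $Reg^1_L(B)\to Reg^1_L(A)$ and $Z^2_L(B)\to Z^2_L(A)$.
Moreover $\ov{D^1(\beta)}=D^1(\ov\beta)$ for every normalized invertible morphism $\beta:B\to k$.
Hence they induce a morphism $j:H^2_L(B)\to H^2_L(A)$.
\end{theorem}

Let $P$ be the space of primitive elements of $B$. In $A$ we have
$\Delta(v)=v\ot1+v_{(-1)}\ot v_{(0)}$ for $v\in P$. Recall that $B$ is {\it connected} if its
coradical is $k$. In that case the coradical filtration is given by the kernels $B_{[n]}$ of the
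iterated comultiplications $B\to(B/k)^{\ot(n+1)}$. These are Yetter-Drinfeld submodules, and
$B_{[n]}/B_{[n-1]}$ embeds in $P^{\ot n}$ in $\YD$. The spaces $B_{[n]}H$ form a coalgebra
filtration of $A$ starting at $H$.

Consequently, for $B$ connected, a functional on $A^{\ot r}$ that vanishes on $H^{\ot r}$ is
nilpotent on every finite dimensional subcoalgebra, and may be substituted in any power series.
In particular, a functional that is trivial on $H^{\ot r}$ is invertible.

\section{Lazy 2-cocycles that are trivial along a subbialgebra}\label{s2}

Let $K$ be a subbialgebra of a Hopf algebra $U$. We denote by $Z^2_L(U,K)$ the group of those
$\sigma\in Z^2_L(U)$ that are trivial on the subcoalgebra $K\ot U+U\ot K$. We denote by
$Reg^1_L(U,K)$ the set of those $\gamma\in Reg^1_L(U)$ with $\gamma(wx)=\ep(w)\gamma(x)=\gamma(xw)$
for all $w\in K$, $x\in U$.

\begin{lemma}\label{bil}
Below, $w$ ranges over $K$ and $x,y$ over $U$.
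\begin{enumerate}
\item[(i)] If $\sigma\in Z^2_L(U,K)$, then
\[
\sigma(wx,y)=\ep(w)\sigma(x,y)=\sigma(x,yw),\qquad \sigma(xw,y)=\sigma(x,wy).
\]
\item[(ii)] For $\gamma\in Reg^1_L(U)$, we have $D^1(\gamma)\in Z^2_L(U,K)$ if and only if
$\gamma(wx)=\gamma(w)\gamma(x)=\gamma(xw)$ identically.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $w\cs x=wx$ and $x\cs w=xw$. Apply $\ep$ to the associativity of $U(\sigma)$ on the
triples $(w,x,y)$, $(x,y,w)$, $(x,w,y)$. In (ii), both conditions say that $\gamma\ot\gamma$ and
$\gamma\circ m$ agree on $K\ot U+U\ot K$.
\end{proof}

So $Reg^1_L(U,K)$ is the subgroup of those $\gamma$ as in (ii) that are trivial on $K$, and we may
define the {\it relative lazy cohomology group}
\[
H^2_L(U,K)=Z^2_L(U,K)/D^1(Reg^1_L(U,K)).
\]
It is trivial if $K=U$, and it equals $H^2_L(U)$ if $K=k$.

We return to the biproduct. For $\beta\in B^*$ and $\chi\in H^1_L(H)$, let $\beta\times\chi\in A^*$
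be the map $bh\mapsto\beta(b)\chi(h)$.

\begin{lemma}\label{one}
Let $\gamma=\beta\times\chi$.
\begin{enumerate}
\item[(i)] We have $\gamma(ha)=\chi(h)\gamma(a)$ for all $h\in H$, $a\in A$ if and only if $\beta$
is $H$-linear.
\item[(ii)] The map $\gamma$ is lazy if and only if $\beta$ is $H$-colinear and
\begin{equation}\label{inner}
\beta(b^1)\chi(b^2_{(-1)})b^2_{(0)}=b^1\beta(b^2),\qquad\forall\;b\in B.
\end{equation}
\item[(iii)] If $\beta'$ is $H$-colinear, then
$\gamma*(\beta'\times\chi')=(\beta*\beta')\times(\chi*\chi')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use $\gamma(hb)=\beta(h_1\cdot b)\chi(h_2)$ and the invertibility of $\chi$. For (ii),
laziness at $bh$ reads
\[
\beta(b^1)\chi(b^2_{(-1)})b^2_{(0)}\,\chi(h_1)h_2=b^1b^2_{(-1)}\beta(b^2_{(0)})\,h_1\chi(h_2).
\]
Taking $h=1$ and applying $\pi$ gives colinearity. For colinear $\beta$ the equation is equivalent
to (\ref{inner}), because $\chi$ is lazy. Part (iii) is immediate from the formula for $\Delta(bh)$.
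\end{proof}

\begin{proposition}\label{rel}
The maps $\beta\mapsto\ov\beta$ and $\theta\mapsto\ov\theta$ are isomorphisms
$Reg^1_L(B)\to Reg^1_L(A,H)$ and $Z^2_L(B)\to Z^2_L(A,H)$. Hence $H^2_L(B)\cong H^2_L(A,H)$.
\end{proposition}
\begin{proof}
Both maps are injective and take values in the stated groups. An element of $Reg^1_L(A,H)$ and its
inverse are both of the form $\beta\times\ep$, so the first map is onto by Lemma \ref{one}.

Let $\sigma\in Z^2_L(A,H)$, and let $\theta$ be its restriction to $B\ot B$. By Lemma \ref{bil},
\begin{gather*}
\sigma(bh,cl)=\sigma(b,(h_1\cdot c)h_2)\ep(l)=\theta(b,h\cdot c)\ep(l),\\
\theta(h_1\cdot b,h_2\cdot c)=\sigma((h_1\cdot b)h_2,c)=\sigma(hb,c)=\ep(h)\theta(b,c).
\end{gather*}
So $\sigma=\ov\theta$ and $\theta$ is $H$-linear. The laziness of $\sigma$ at $(b,c)$ now reads
\[
\theta(b^1,b^2_{(-1)}\cdot c^1)\,b^2_{(0)}c^2=b^1b^2_{(-1)}c^1c^2_{(-1)}\,\theta(b^2_{(0)},c^2_{(0)}).
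\]
Applying $\pi$ shows that $\theta$ is $H$-colinear. Applying $id\ot\ep:B\ot H\to B$ gives
(\ref{blazy}). Since $b\cs c=b\cdot_\theta c$, the associativity of $A(\sigma)$ gives (\ref{bcoc}).
All this applies to $\sigma^{-1}=\ov{\theta'}$ as well. On $B\ot B$ the equalities
$\sigma*\sigma^{-1}=\sigma^{-1}*\sigma=\ep$ say that $\theta'$ is the inverse of $\theta$.
\end{proof}

For the rest of the paper, $K$ denotes the subalgebra of $H$ generated by the coefficient coalgebra
of the comodule $B$. It is the smallest subbialgebra such that $b_{(-1)}\ot b_{(0)}\in K\ot B$ for all
$b\in B$. For $\alpha\in(H\ot H)^*$ we write $\tilde\alpha=\alpha\circ(\pi\ot\pi)$. This pull-back of a
lazy 2-cocycle need not be lazy, see \cite[Remark 4.3]{cp}. It is lazy for relative cocycles.

\begin{proposition}\label{psi}
If $\alpha\in Z^2_L(H,K)$, then $\tilde\alpha\in Z^2_L(A)$, and $\tilde\alpha$ commutes with $\ov\theta$
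for all $\theta\in Z^2_L(B)$. If $\gamma\in Reg^1_L(H,K)$, then $\gamma\circ\pi\in Reg^1_L(A)$. Hence
there is a group morphism
\[
\Psi:H^2_L(B)\times H^2_L(H,K)\to H^2_L(A),\qquad([\theta],[\alpha])\mapsto[\ov\theta*\tilde\alpha].
\]
\end{proposition}
\begin{proof}
Since $\pi$ is a Hopf algebra map, only laziness and commutation need proof. By Lemma \ref{bil} and
(\ref{yd}),
\begin{align*}
\alpha(b_{(-1)}h_1,c_{(-1)}l)\,b_{(0)}\ot h_2\cdot c_{(0)}
&=\alpha(h_1c_{(-1)},l)\,b\ot h_2\cdot c_{(0)}\\
&=\alpha((h_1\cdot c)_{(-1)}h_2,l)\,b\ot(h_1\cdot c)_{(0)}\\
&=\alpha(h_2,l)\,b\ot h_1\cdot c .
\end{align*}
Together with (\ref{pi}), this gives
\begin{align*}
(\tilde\alpha*m)(bh,cl)&=b(h_1\cdot c)\,\alpha(h_2,l_1)h_3l_2
=b(h_1\cdot c)\,h_2l_1\alpha(h_3,l_2)=(m*\tilde\alpha)(bh,cl),\\
(\tilde\alpha*\ov\theta)(bh,cl)&=\theta(b,h_1\cdot c)\,\alpha(h_2,l)=(\ov\theta*\tilde\alpha)(bh,cl).
\end{align*}
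Finally, $\gamma(b_{(-1)}h_1)b_{(0)}h_2=b\gamma(h_1)h_2=bh_1\gamma(h_2)$, so $\gamma\circ\pi$ is lazy.
\end{proof}

\section{Placing the extension map in an exact sequence}\label{s3}

Consider the subcoalgebra $\Sigma=H\ot A+A\ot H$ of $A\ot A$. Let $Z^2_L(\Sigma)$ be the set of
normalized invertible $\omega\in\Sigma^*$ such that $\omega*m=m*\omega$ on $\Sigma$, and such that
(\ref{coc}) holds on all triples having at least two entries in $H$.

This set is a group. Indeed, each of the four factors in (\ref{coc}) depends multiplicatively on
$\omega$. By laziness, $\omega\ot\ep$ commutes with $\omega'\circ(m\ot id)$, and $\ep\ot\omega$ commutes
with $\omega'\circ(id\ot m)$. The restrictions to $\Sigma$ of the elements of $B^2_L(A)$ form a central
subgroup, since for lazy $\gamma$ both $\gamma\ot\gamma$ and $\gamma^{-1}\circ m$ commute with $\omega$.
We denote the quotient by $H^2_L(\Sigma)$.

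Let also $\Gamma$ be the set of those $\chi\in H^1_L(H)$ for which (\ref{inner}) holds for some normalized
invertible morphism $\beta:B\to k$ in $\YD$. Neither $\Gamma$ nor $H^2_L(\Sigma)$ involves the
multiplication of $B$.

\begin{theorem}\label{seq}
For every Radford biproduct $A=B\times H$, the set $\Gamma$ is a subgroup of $H^1_L(H)$, and there is an
exact sequence of groups
\[
1\to H^1_L(B)\to H^1_L(A)\to\Gamma\xrightarrow{\ \partial\ }H^2_L(B)\xrightarrow{\ j\ }H^2_L(A)
\xrightarrow{\ r\ }H^2_L(\Sigma).
\]
Here $H^1_L(A)\to\Gamma$ and $r$ are given by restriction, and $\partial(\chi)=[D^1(\beta)]$ with $\beta$
as in (\ref{inner}). In particular, $j$ is bijective if and only if every element of $\Gamma$ extends to
a lazy character of $A$ and $r$ is trivial.
\end{theorem}
\begin{proof}
Let $R$ be the group of those $\gamma\in Reg^1_L(A)$ with $D^1(\gamma)\in Z^2_L(A,H)$. By Lemmas \ref{bil}
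and \ref{one}, its elements are exactly the maps $\beta\times\chi$ with $\beta$, $\chi$ as in the
definition of $\Gamma$. So restriction to $H$ maps $R$ onto $\Gamma$, with kernel $Reg^1_L(A,H)$.
Therefore $D^1$ induces a morphism $\partial:\Gamma\to H^2_L(A,H)\cong H^2_L(B)$. Since
$\beta\times\chi=\ov\beta*(\chi\circ\pi)$ and $\chi\circ\pi$ is a character, we have
$D^1(\beta\times\chi)=D^1(\ov\beta)=\ov{D^1(\beta)}$. This is the stated formula for $\partial$.

We check exactness using Proposition \ref{rel}. We have $r[\sigma]=1$ if and only if
$\sigma\in B^2_L(A)*Z^2_L(A,H)$, that is, if and only if $[\sigma]$ lies in the image of $j$. An element of
$Z^2_L(A,H)$ lies in $B^2_L(A)$ if and only if it lies in $D^1(R)$. For $\gamma\in R$, we have
$\partial(\gamma|_H)=1$ if and only if $\gamma\in Reg^1_L(A,H)*H^1_L(A)$. Finally,
$H^1_L(A)\cap Reg^1_L(A,H)$ is the image of $H^1_L(B)$.
\end{proof}

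\begin{example}\label{noninj}{\em
The map $j$ need not be injective, even when $B$ and $H$ are both semisimple. Take $k=\mathbb C$ and a
finite group $F$ with a non-inner automorphism $t$ preserving every conjugacy class \cite{bur}. (The
relevance of such automorphisms to lazy cohomology is known from \cite{gk}.) Let $A$ be the algebra of
functions on $F\rtimes\langle t\rangle$. It is a biproduct with $H=k^{\langle t\rangle}$ and $B\cong k^F$.

As $t$ fixes all irreducible characters, it acts on $kF$ as conjugation by a unit $u$, and we may assume
$\ep(u)=1$. Then $t(u)=u$, so $\gamma=u^{-1}t$ is central in $A^*=k[F\rtimes\langle t\rangle]$. It is supported
on the coset $Ft$, whence $\gamma(ha)=\gamma(h)\gamma(a)=\gamma(ah)$. Thus $t=\gamma|_H$ lies in $\Gamma$.
But $H^1_L(A)$ is the centre of $F\rtimes\langle t\rangle$, which does not meet $Ft$. Hence
$\partial(t)\neq1$.}
\end{example}

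\section{Averaging lazy 2-cocycles over a semisimple Hopf algebra}\label{s4}

In this section $H$ is semisimple and {\it involutory}, that is, $S^2=id$. In characteristic zero every
semisimple Hopf algebra is involutory and cosemisimple \cite{lr}. Let $\La$ be the two-sided integral of
$H$ with $\ep(\La)=1$.

\begin{lemma}\label{aver}
If $\xi:H\ot A\to k$ satisfies $\xi*m=m*\xi$, then $\xi(\La,-)$ is lazy. If $\xi:A\ot H\to k$ satisfies
$\xi*m=m*\xi$, then $\xi(-,\La)$ is lazy.
\end{lemma}
\begin{proof}
We first recall why $\La$ is cocommutative. The elements $e=\La_1\ot S(\La_2)$ and $e'=\La_2\ot S(\La_1)$
are separability idempotents, so $e'e=e$ and $ee'=e'$ in $H\ot H^{op}$. Since $S(\La)=\La$ and $S^2=id$,
both are fixed by the flip, which is an antiautomorphism of $H\ot H^{op}$. Hence $e=ee'=e'$, as required.

It follows that $\La_1\ot\La_2\ot\La_3=\La_2\ot\La_3\ot\La_1$, and so
\[
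S(\La_3)\La_1\ot\La_2=1\ot\La=\La_1S(\La_3)\ot\La_2 .
\]
In the first case of the lemma we obtain
\[
\xi(\La,a_1)a_2=S(\La_3)\,\xi(\La_1,a_1)\La_2a_2=S(\La_3)\La_1a_1\,\xi(\La_2,a_2)=a_1\xi(\La,a_2).
\]
In the second case,
\[
\xi(a_1,\La)a_2=\xi(a_1,\La_1)a_2\La_2S(\La_3)=a_1\La_1S(\La_3)\,\xi(a_2,\La_2)=a_1\xi(a_2,\La).
\]
\end{proof}

\begin{proposition}\label{gauge}
Let $\sigma\in Z^2_L(A)$ be trivial on $H\ot H$, and put $\gamma(a)=\ep(\La\cs a\cs\La)$. Then $\gamma$ is lazy
and trivial on $H$. If $\gamma$ is invertible, which is automatic when $B$ is connected, then
$D^1(\gamma)^{-1}*\sigma\in Z^2_L(A,H)$.
\end{proposition}
\begin{proof}
By Lemma \ref{aver}, $\tau=\sigma(\La,-)$ is lazy. By (\ref{bicom}), the map $\xi(a,h)=\tau(a\cs h)$ then
satisfies $\xi*m=m*\xi$. So $\gamma=\xi(-,\La)$ is lazy, again by the lemma. Since $H$ with its usual product
is a subalgebra of $A(\sigma)$, the map $\gamma$ is trivial on $H$ and
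\[
\gamma(h\cs a)=\ep(h)\gamma(a)=\gamma(a\cs h).
\]
Suppose that $\gamma$ is invertible, and let $\sigma'=D^1(\gamma)^{-1}*\sigma$. The algebra isomorphism
$\varphi:A(\sigma)\to A(\sigma')$, $\varphi(a)=\gamma(a_1)a_2$, fixes $H$ pointwise, and
$\ep\circ\varphi=\gamma$. Therefore
\[
\sigma'(h,\varphi(a))=\ep(\varphi(h)\cdot_{\sigma'}\varphi(a))=\gamma(h\cs a)=\ep(h)\ep(\varphi(a)).
\]
In the same way $\sigma'(\varphi(a),h)=\ep(\varphi(a))\ep(h)$. So $\sigma'$ is trivial on $\Sigma$.
\end{proof}

The infinitesimal version of this argument needs no connectedness.

\begin{theorem}\label{finite}
Let $k$ be algebraically closed, $H$ semisimple and involutory, and $B$ finite dimensional. Then $\Gamma$ and
$H^2_L(\Sigma)$ are finite. Hence $j$ has finite kernel, and its image is a normal subgroup of finite index.
\end{theorem}
\begin{proof}
The group $\Gamma$ consists of characters of $H$, so it is finite. The set $X=Z^2_L(\Sigma)$ is a closed
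subgroup of the unit group of the finite dimensional algebra $\Sigma^*$. The group $Reg^1_L(A)$ is open in
the affine space of lazy functionals with value $1$ at $1$. The map $\gamma\mapsto D^1(\gamma)|_\Sigma$ is a
morphism of algebraic groups $Reg^1_L(A)\to X$. Its differential is $f\mapsto\delta f|_\Sigma$, defined on the
lazy $f$ with $f(1)=0$. It suffices to show that this differential is onto, for then the image contains the
identity component of $X$.

A tangent vector to $X$ at $\ep$ is a map $\xi\in\Sigma^*$ with $\xi(1,-)=\xi(-,1)=0$ and $\xi*m=m*\xi$ that
satisfies (\ref{hoch}) on triples with at least two entries in $H$. By Lemma \ref{aver}, $f=\xi(\La,-)$ is
lazy. The identity (\ref{hoch}) at $(\La,h,a)$ says that $\xi=\delta f$ on $H\ot A$. After subtracting
$\delta f$, we may assume that $\xi$ vanishes on $H\ot A$.

Now $f'=\xi(-,\La)$ is lazy and vanishes on $H$. The identity at $(a,h,\La)$ says that $\xi=\delta f'$ on
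$A\ot H$. The identity at $(h,a,\La)$ says that $f'(ha)=\ep(h)f'(a)$, so $\delta f'=0=\xi$ on $H\ot A$. Hence
$\xi=\delta f'|_\Sigma$. The last assertion follows from Theorem \ref{seq}.
\end{proof}

\section{Splitting the lazy cohomology of a biproduct}\label{s5}

Here $H$ is again arbitrary, and we impose the following hypothesis:
\begin{center}
(C)\quad $B$ is connected, and either $H$ is cosemisimple or $B$ is generated by $P$.
\end{center}
It holds for every Nichols algebra over any $H$, and for every connected $B$ over any group algebra.

\begin{lemma}\label{res}
Assume (C). Then restriction to $H$ maps $Z^2_L(A)$ into $Z^2_L(H,K)$ and $Reg^1_L(A)$ into $Reg^1_L(H,K)$.
\end{lemma}
\begin{proof}
Let $C\subseteq H$ be the coefficient coalgebra of $P$. We claim that $C$ generates $K$. This is clear if $P$
generates $B$. If $H$ is cosemisimple, it holds because the comodule $B$ is the direct sum of the quotients
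$B_{[n]}/B_{[n-1]}\subseteq P^{\ot n}$.

Let $\sigma\in Z^2_L(A)$, $v\in P$ and $h\in H$. Laziness at $(v,h)$ reads
\[
\sigma(v,h_1)h_2+\sigma(v_{(-1)},h_1)v_{(0)}h_2=vh+v_{(-1)}h_1\sigma(v_{(0)},h_2).
\]
Comparing the components in $\ker\pi$ of the decomposition $A=H\oplus\ker\pi$, we get the first of the
following equalities. The second comes in the same way from laziness at $(h,v)$:
\[
\sigma(v_{(-1)},h_1)v_{(0)}h_2=vh,\qquad \sigma(h_1,v_{(-1)})h_2v_{(0)}=hv .
\]
Read them in $B\ot H$ and $H\ot B$ respectively, and apply the counit of $H$. It follows that $\sigma$ is
trivial on $C\ot H+H\ot C$. Thus the two subalgebras (\ref{subalg}) of $H$ contain $C$, hence $K$. So the
restriction of $\sigma$ lies in $Z^2_L(H,K)$.

Similarly, the laziness of $\gamma\in Reg^1_L(A)$ at $vh$ and at $hv$ gives
\[
\gamma(v_{(-1)}h_1)v_{(0)}h_2=vh_1\gamma(h_2),\qquad\gamma(h_1v_{(-1)})h_2v_{(0)}=h_1v\gamma(h_2).
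\]
So $\gamma(wh)=\ep(w)\gamma(h)=\gamma(hw)$ for all $w\in C$, and hence for all $w\in K$.
\end{proof}

Let $Z_0\subseteq Z^2_L(A)$ and $R_0\subseteq Reg^1_L(A)$ be the subgroups of maps that are trivial on $H\ot H$
and on $H$ respectively, and put $N=Z_0/D^1(R_0)$. Their linear analogues are the space $\mathfrak z_0$ of lazy
Hochschild cocycles on $A$ vanishing on $H\ot H$, and the space $\mathfrak r_0$ of lazy elements of $A^*$ vanishing
on $H$.

If $H=kG$, we let $G_0$ be the subgroup generated by the degrees occurring in $B=\bigoplus_gB_g$. It is normal, by
(\ref{yd}). In this case $x=(g,l)\in G\times G$ acts on $A$ by the coalgebra automorphism $xa=gal^{-1}$. So $G\times G$
acts on the right on the abelian group $R_0$, by $\gamma^x(a)=\gamma(xa)$.

\begin{theorem}\label{main}
Let $A=B\times H$ satisfy (C).
\begin{enumerate}
\item[(i)] We have $H^2_L(A)=N\rtimes H^2_L(H,K)$, and $j$ embeds $H^2_L(B)$ in $N$. The map $\Psi$ is injective,
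and it is bijective if and only if the image of $j$ is $N$.
\item[(ii)] If $H$ is semisimple and involutory, then $\Psi$ is an isomorphism:
\[
H^2_L(B\times H)\cong H^2_L(B)\times H^2_L(H,K).
\]
\item[(iii)] If $H=kG$ for an arbitrary group $G$, then $H^2_L(H,K)=H^2(G/G_0,k^\times)$, and there is an exact
sequence
\[
1\to H^2_L(B)\to N\to H^1(G\times G,R_0).
\]
In particular, $\Psi$ is an isomorphism if the component of $B$ of trivial degree is $k$.
\item[(iv)] If $k$ has characteristic zero, the convolution exponential induces a bijection
$\mathfrak z_0/\delta\mathfrak r_0\to N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma \ref{res} and Proposition \ref{psi}, restriction to $H$ and composition with $\pi$ give decompositions
\[
Z^2_L(A)=Z_0\rtimes Z^2_L(H,K),\qquad Reg^1_L(A)=R_0\times Reg^1_L(H,K).
\]
The morphism $D^1$ respects them, so $H^2_L(A)=N\rtimes H^2_L(H,K)$. We have $Z^2_L(A,H)\subseteq Z_0$. If
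$\gamma\in R_0$ and $D^1(\gamma)\in Z^2_L(A,H)$, then $\gamma\in Reg^1_L(A,H)$ by Lemma \ref{bil}(ii). By Proposition
\ref{rel}, $j$ therefore embeds $H^2_L(B)$ in $N$. The assertions on $\Psi$ follow.

\smallskip
(ii) By Proposition \ref{gauge}, $Z_0=D^1(R_0)*Z^2_L(A,H)$. So the image of $j$ is $N$.

\smallskip
(iii) The algebra $K$ is spanned by a monoid generating $G_0$. By Lemma \ref{bil}(i), an element of $Z^2_L(H,K)$ is
invariant under left translation by $G_0$ in its first variable, and under right translation by $G_0$ in its second.
As $G_0$ is normal, these elements are exactly the inflations of normalized 2-cocycles on $G/G_0$. Likewise
$Reg^1_L(H,K)$ consists of the inflations of normalized 1-cochains. This proves the first claim.

Let $\sigma\in Z_0$. Then $x\diamond a=g\cs a\cs l^{-1}$, for $x=(g,l)$, is an action of $G\times G$ on $A$. Put
$c_x(a)=\ep(x\diamond a)$. By (\ref{bicom}),
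\[
x\diamond a=c_x(a_1)\,xa_2=xa_1\,c_x(a_2).
\]
Hence $c_x$ is lazy. It is trivial on $H$, so $c_x\in R_0$. Moreover
$c_{xy}(a)=c_x(y\diamond a)=c_y(a_1)c_x(ya_2)$, that is, $c_{xy}=c_x^y*c_y$. So $c$ is a 1-cocycle. It is determined by
its values
\[
c_{(g,1)}=\sigma(g,-),\qquad c_{(1,l)}=\sigma(-,l^{-1}).
\]
These formulae show that $\sigma\mapsto c$ is a group morphism with kernel $Z^2_L(A,H)$. They also show that it sends
$D^1(\gamma)$, for $\gamma\in R_0$, to the coboundary $x\mapsto\gamma*(\gamma^x)^{-1}$. This gives the exact sequence.

Finally, let $\gamma\in R_0$ and $b\in B_s$. Applying $\pi$ to the laziness condition at $bg$ gives
$\gamma(bg)g=\gamma(bg)sg$, so $\gamma(bg)=0$ unless $s=1$. If the component of trivial degree is $k$, it follows that
$R_0$ is trivial.

\smallskip
(iv) For each $r$, the maps $\exp$ and $\log$ are inverse bijections between the functionals on $A^{\ot r}$ that vanish
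on $H^{\ot r}$ and those that are trivial on it. They preserve laziness, and they commute with restriction to
subcoalgebras and with composition with $m\ot id$ and $id\ot m$. If $\xi$ is lazy and vanishes on $H\ot H$, the two
factors on each side of (\ref{coc}) for $\sigma=\exp\xi$ commute. So (\ref{coc}) becomes
\[
\exp\big(\xi\ot\ep+\xi\circ(m\ot id)\big)=\exp\big(\ep\ot\xi+\xi\circ(id\ot m)\big),
\]
which is equivalent to (\ref{hoch}). Thus $\exp$ maps $\mathfrak z_0$ bijectively onto $Z_0$, and $\mathfrak r_0$ onto
$R_0$. For $f\in\mathfrak r_0$, the three terms of $\delta f$ commute with each other and with every
$\xi\in\mathfrak z_0$. Therefore $\exp(\xi+\delta f)=\exp(\xi)*D^1(\exp f)$, and the claim follows.
\end{proof}

We can now answer the question of \cite[Example 4.6]{cp} in the connected semisimple case.

\begin{corollary}\label{iso}
Let $k$ have characteristic zero, $H$ be semisimple and $B$ be connected. Then $j$ is split injective, and it is
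bijective if and only if $H^2_L(H,K)=1$. In particular it is bijective when the coefficients of $B$ generate $H$. For
$H=kG$ it is bijective if and only if $H^2(G/G_0,k^\times)=1$.
\end{corollary}
\begin{proof}
By \cite{lr}, $H$ is cosemisimple and involutory, so Theorem \ref{main} applies.
\end{proof}

For the Taft algebras and for $E(n)$ we have $K=H$, which explains the isomorphisms observed in \cite{cp}.

\begin{example}\label{nonsurj}{\em
Let $k=\mathbb C$. In both of the following examples the action and the coaction are trivial, so $K=k$.

If $B=H=k\mathbb Z_2$, then $H^2_L(B)=H^2_L(H)=1$, while $H^2_L(A)=\mathbb Z_2$. So connectedness cannot be omitted from
Theorem \ref{main}(ii).

Now take $B=k[x]$ with $x$ primitive, and $H=k[g^{\pm1}]$ with $g$ grouplike. Then (C) holds and $H$ is involutory. The
map $\sigma\mapsto\sigma(g,x)-\sigma(x,g)$ is a morphism $Z^2_L(A)\to(k,+)$. It vanishes on coboundaries, on all
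$\ov\theta$ and on all $\tilde\alpha$. Let $f(x^ng^r)=\delta_{n,0}\,r$ and $f'(x^ng^r)=\delta_{n,1}$. Then
$f\ot f'\in\mathfrak z_0$, and the morphism takes the value $1$ on $\exp(f\ot f')$. So $\Psi$ is not onto, and
semisimplicity cannot be omitted either.}
\end{example}

\section{Computing the braided factor for Nichols algebras}\label{s6}

In this section $k$ has characteristic zero and $H$ is arbitrary. Let $V\in\YD$, and let $T=T(V)$ be the tensor Hopf
algebra in $\YD$, in which $V$ is primitive. Let $B=T/I$ be a {\it pre-Nichols algebra}, meaning that $I$ is a graded Hopf
ideal in $\YD$ contained in $T^{\geq2}$. The Nichols algebra $\mathfrak B(V)$ corresponds to the largest such $I$.

Denote by $p:T\to B$ the projection. Let $\mathcal Z$ be the space of morphisms $\zeta:T\to k$ in $\YD$ that vanish on
$k+V+VI+IV$ and satisfy
\begin{equation}\label{hopf}
\zeta(t^1)p(t^2)=p(t^1)\zeta(t^2),\qquad\forall\;t\in T.
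\end{equation}
Put
\[
\mathcal L(B)=\{\zeta|_I\mid\zeta\in\mathcal Z\}.
\]
This is a subspace of the dual of the space $I/(VI+IV)$ of minimal relations of $B$.

\begin{theorem}\label{formula}
The group $H^2_L(B)$ is isomorphic to the additive group of $\mathcal L(B)$. In particular it is abelian. If $H$ is
semisimple, then
\[
H^2_L(B\times H)\cong\mathcal L(B)\times H^2_L(H,K).
\]
\end{theorem}
\begin{proof}
The last statement follows from the first and Theorem \ref{main}(ii). We prove the first in three steps.

\smallskip
{\it Step 1: linearization.} Let $\mathfrak z\subseteq\mathfrak z_0$ consist of the maps vanishing on $\Sigma$, and let
$\mathfrak r=\{f\in\mathfrak r_0\mid\delta f\in\mathfrak z\}$. By the proof of Theorem \ref{main}(iv), $\exp$ maps
$\mathfrak z$ bijectively onto $Z^2_L(A,H)$, and $\delta\mathfrak r$ onto $D^1(Reg^1_L(A,H))$. We show that it is a group
morphism on $\mathfrak z$.

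If two functionals $\eta,\eta'$ vanish on $\Sigma$, then for $v\in V$ and $a\in A$,
\[
(\eta*\eta')(v,a)=\eta(v,a_1)\eta'(1,a_2)+\eta(v_{(-1)},a_1)\eta'(v_{(0)},a_2)=0 .
\]
Hence, for $\xi,\xi'\in\mathfrak z$, the cocycle $\sigma=\exp(\xi)*\exp(\xi')*\exp(-\xi-\xi')\in Z^2_L(A,H)$ vanishes on
$V\ot A$. This gives $v\cs a=va$. So the first subalgebra in (\ref{subalg}) contains $V$ and $H$, and therefore equals $A$.
Thus $\sigma$ is trivial. By Proposition \ref{rel}, $H^2_L(B)\cong\mathfrak z/\delta\mathfrak r$ as groups.

\smallskip
{\it Step 2: Hochschild cocycles.} Let $\xi$ be a Hochschild cocycle on $A$ vanishing on $\Sigma$. Taking one entry of
(\ref{hoch}) in $H$, we see that $\xi$ satisfies the identities of Lemma \ref{bil}(i) with $w\in H$. As in Proposition
\ref{rel}, it is then determined by its restriction to $B^+\ot B^+$, and this restriction is $H$-linear. By (\ref{hoch}),
the restriction factors through
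\[
B^+\ot_BB^+\cong T^{\geq2}/(VI+IV).
\]
So there is a unique $H$-linear $\zeta:T\to k$, vanishing on $k+V+VI+IV$, such that $\xi(p(s),p(t))=-\zeta(st)$ for
$s,t\in T^+$.

Extend $p$ to the Hopf algebra map $p:T\times H\to A$. Then
\begin{equation}\label{lift}
\xi\circ(p\ot p)=\delta\ov\zeta .
\end{equation}
Indeed, both sides are Hochschild cocycles on $T\times H$ that vanish when one argument is in $H$, and they agree on
$T^+\ot T^+$. Conversely, for any such $\zeta$, the map $\delta\ov\zeta$ vanishes when one argument is in $H$ or in
$\ker p=IH$. So (\ref{lift}) is a linear bijection between these $\xi$ and these $\zeta$.

\smallskip
{\it Step 3: laziness and coboundaries.} Put $d=\ov\zeta*p-p*\ov\zeta:T\times H\to A$. By (\ref{lift}),
\[
(\xi*m-m*\xi)(p(x),p(y))=d(x)p(y)+p(x)d(y)-d(xy).
\]
So $\xi$ is lazy if and only if $d$ is a derivation along $p$. The map $d$ vanishes on the subcoalgebra $H+VH$, because
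$\ov\zeta$ does, and this subcoalgebra generates $T\times H$. Hence $\xi$ is lazy if and only if $d=0$. Now
\[
d(th)=\big(\zeta(t^1)p(t^2)-p(t^1)t^2_{(-1)}\zeta(t^2_{(0)})\big)h .
\]
Applying $\pi$ as in Lemma \ref{one}, we see that $d=0$ if and only if $\zeta$ is $H$-colinear and satisfies (\ref{hopf}).
Thus $\mathfrak z\cong\mathcal Z$.

If $\zeta\in\mathcal Z$ vanishes on $I$, then $\ov\zeta=f\circ p$ for some $f\in A^*$. The equality $d=0$ says that $f$ is
lazy, so $f\in\mathfrak r$ and $\xi=\delta f$. Conversely, if $\xi=\delta f$ with $f\in\mathfrak r$, then $\zeta=f\circ p$ on
$T^{\geq2}$, so $\zeta$ vanishes on $I$. Therefore $\mathfrak z/\delta\mathfrak r\cong\mathcal L(B)$.
\end{proof}

\begin{remark}\label{test}{\em
Condition (\ref{hopf}) says that $\zeta$ commutes in $T^*$ with $f\circ p$ for all $f\in B^*$. It may be checked separately on
each homogeneous component of $\zeta$. If $B=\mathfrak B(V)$ with $\dim V<\infty$, the graded dual of the coalgebra $B$ is
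generated by $V^*$, so it is enough to take $f\in V^*$. The relations of degree $n$ then contribute through a finite linear
system on $V^{\ot(n+1)}$.}
\end{remark}

These results also reach Hopf algebras that are not biproducts.

\begin{corollary}\label{pointed}
Let $k$ be algebraically closed of characteristic zero, and let $U$ be a finite dimensional pointed Hopf algebra with abelian
group of grouplikes $G$. Let $V$ be its infinitesimal braiding, and let $G_0$ be the subgroup generated by the degrees occurring
in $V$. Then
\[
H^2_L(U)\cong H^2(G/G_0,k^\times)\times k^d,\qquad d=\dim\mathcal L(\mathfrak B(V))<\infty .
\]
In particular, $H^2_L(U)$ is abelian.
\end{corollary}
\begin{proof}
By \cite{ang}, the graded Hopf algebra associated with the coradical filtration of $U$ is $\mathfrak B(V)\times kG$. By
\cite{agi}, $U$ is a cocycle deformation of it. By \cite[Section 3]{bc}, $H^2_L$ is invariant under cocycle deformations. Now
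apply Theorems \ref{formula} and \ref{main}(iii). The number $d$ is finite because, for $B=\mathfrak B(V)$, the space
$I/(VI+IV)$ embeds in $B^+\ot_BB^+$.
\end{proof}

\begin{example}{\em
We compute $d$ for an arbitrary quantum linear space \cite{as}. Let $G$ be finite abelian. Let $V$ have a basis
$x_1,\dots,x_n$, where $x_i$ has degree $g_i$ and $G$ acts on it by a character $\chi_i$. Put $q_{ij}=\chi_j(g_i)$. Assume that
$q_{ij}q_{ji}=1$ for $i\neq j$, and that $q_{ii}$ has order $N_i>1$. The ideal $I$ of $\mathfrak B(V)$ is generated by the
elements $x_i^{N_i}$ and $x_ix_j-q_{ij}x_jx_i$ for $i<j$.

For a word $u$ in the $x_i$, write $g_u$ and $\chi_u$ for its degree and its character. Call $u$ {\it neutral} if both are
trivial. We claim that $d$ is the number of neutral words among the $x_i^{N_i}$ and the $x_ix_j$ with $i<j$. This number is an
upper bound for $d$, since a morphism $T\to k$ kills all other generators of $I$.

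Conversely, let $w$ be one of these neutral words, and let $\zeta$ be the functional giving the coefficient of $w$. It is a
morphism, and it vanishes on $VI+IV$ for reasons of multidegree. It takes the value $1$ on the generator of $I$ corresponding to
$w$ and $0$ on the others. By Remark \ref{test}, it remains to show that $\zeta$ commutes with the functional $y_l$ giving the
coefficient of $x_l$, for every $l$.

Both $\zeta*y_l$ and $y_l*\zeta$ are sums, over the factorizations $w=uu'$, of the functionals giving the coefficient of
$ux_lu'$. The respective weights are $\chi_{u'}(g_l)$ and $\chi_l(g_u)=\chi_l(g_{u'})^{-1}$. They agree if $x_l$ does not occur in
$w$. They also agree if $w=x_ix_j$, because neutrality then gives $q_{ij}=q_{ji}=q_{ii}^{-1}=q_{jj}^{-1}$, and hence
$q_{ii}=q_{jj}=-1$. In the remaining case $w=x_l^{N_l}$, all the words $ux_lu'$ coincide, and both sets of weights add up to
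$1+q_{ll}+\dots+q_{ll}^{N_l}$. This proves the claim.

The case where all $q_{ii}=-1$ is the one treated in \cite{bn}. For the Taft algebras we recover $H^2_L=k$, and for $E(n)$ we
recover $H^2_L=k^{n(n+1)/2}$. For $u_q(\mathfrak{sl}_2)$, with $q$ of odd order $\ell>1$, we have $G_0=G$, and the neutral words in
the list are $x_1^\ell$ and $x_2^\ell$. So $H^2_L(u_q(\mathfrak{sl}_2))\cong k^2$.}
\end{example}

\begin{thebibliography}{99}
\bibitem{aagmv} N. Andruskiewitsch, I. Angiono, A. Garc\'{\i}a Iglesias, A. Masuoka, C. Vay, Lifting via cocycle deformation,
{\it J. Pure Appl. Algebra} 218 (2014).

\bibitem{as} N. Andruskiewitsch, H.-J. Schneider, Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$,
{\it J. Algebra} 209 (1998).

\bibitem{ang} I. Angiono, On Nichols algebras of diagonal type, {\it J. Reine Angew. Math.} 683 (2013).

\bibitem{agi} I. Angiono, A. Garc\'{\i}a Iglesias, Liftings of Nichols algebras of diagonal type II. All liftings are cocycle
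deformations, {\it Selecta Math.} 25 (2019).

\bibitem{abm} A. Ardizzoni, M. Beattie, C. Menini, Cocycle deformations for Hopf algebras with a coalgebra projection,
{\it J. Algebra} 324 (2010).

\bibitem{ams} A. Ardizzoni, C. Menini, D. \c{S}tefan, Hochschild cohomology of algebras in monoidal categories and splitting
morphisms of bialgebras, arXiv:math/0212326.

\bibitem{bc} J. Bichon, G. Carnovale, Lazy cohomology: an analogue of the Schur multiplier for arbitrary Hopf algebras,
{\it J. Pure Appl. Algebra} 204 (2006); arXiv:math/0410263.

\bibitem{bn} C.-G. Bontea, D. Nikshych, Pointed braided tensor categories, arXiv:1701.00510.

\bibitem{bur} W. Burnside, On the outer isomorphisms of a group, {\it Proc. London Math. Soc.} (2) 11 (1913).

\bibitem{car} G. Carnovale, The Brauer group of modified supergroup algebras, {\it J. Algebra} 305 (2006).

\bibitem{cp} J. Cuadra, F. Panaite, Extending lazy 2-cocycles on Hopf algebras and lifting projective representations afforded
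by them, arXiv:math/0412425.

\bibitem{eg} P. Etingof, S. Gelaki, Invariant Hopf 2-cocycles for affine algebraic groups, {\it Int. Math. Res. Not.} (2020);
arXiv:1707.08672.

\bibitem{eno} P. Etingof, D. Nikshych, V. Ostrik, On fusion categories, {\it Ann. of Math.} 162 (2005).

\bibitem{gk} P. Guillot, C. Kassel, Cohomology of invariant Drinfeld twists on group algebras, {\it Int. Math. Res. Not.}
(2010); arXiv:0903.2807.

\bibitem{hw} I. Heckenberger, K. Wolf, Two-cocycles and cleft extensions in left braided categories, arXiv:1906.05109.

\bibitem{lr} R. G. Larson, D. E. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple,
{\it J. Algebra} 117 (1988); Semisimple cosemisimple Hopf algebras, {\it Amer. J. Math.} 110 (1988).

\bibitem{lp} S. Lentner, J. Priel, On monoidal autoequivalences of the category of Yetter-Drinfeld modules over a group: the
lazy case, arXiv:1511.03871.

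\bibitem{nw} S.-H. Ng, X. Wang, On stable twist 2-groups of quasi-Hopf algebras, arXiv:2610.40228.

\bibitem{tah} K. Tahara, On the second cohomology groups of semidirect products, {\it Math. Z.} 129 (1972).
\end{thebibliography}

\end{document}
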